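\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Adolphson-Sperber unit root formula]{An elementary proof of the Adolphson-Sperber unit root formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Adolphson and Sperber showed that a ratio $F(\Lambda^p)^{-1}F(\Lambda)$ of matrices of $A$-hypergeometric series has a $p$-adic analytic continuation whose special values determine the unit roots of the zeta function of a projective hypersurface.  We give a short proof, valid for every prime.  The continuation follows from one identity between rational functions, and the unit roots are found by computing the traces of the powers of a finite matrix in two ways.
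\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Dwork \cite{D2}, the unit root of an ordinary Legendre elliptic curve can be read off from the $p$-adic analytic continuation of a ratio of Gauss hypergeometric series.  Adolphson and Sperber \cite{AS} extended this to the family of all projective hypersurfaces of a given degree.  Their proof uses a contraction on a Banach space built from Dwork's splitting function, followed by Dwork's cohomology theory.  For hypersurfaces in a torus and odd $p$, Beukers and Vlasenko \cite{BV1,BV2} derived results of the same kind from their theory of Dwork crystals.  Here we prove the theorem of \cite{AS} by elementary algebra.  The only result we quote is Dwork's theorem \cite{D1} that the zeta function of a variety over a finite field is a rational function.

Fix $n\geq 1$, $d\geq n+1$, and a prime $p$.  Let ${\bf b}_1,\dots,{\bf b}_N\in{\mathbb N}^{n+1}$ be the exponents of all the monomials of degree $d$ in $x_0,\dots,x_n$, and form the generic polynomial
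\[ f=f(\Lambda,x)=\sum_{k=1}^N\Lambda_kx^{{\bf b}_k}. \]
For $e\geq 1$, let $U_e$ be the set of vectors in ${\mathbb Z}^{n+1}$ whose coordinates are all positive and add up to $ed$.  We number the exponents so that $U_1=\{{\bf b}_1,\dots,{\bf b}_M\}$.

For $q=p^a$ and $\lambda\in{\mathbb F}_q^N$, the equation $f(\lambda,x)=0$ defines $X_\lambda\subseteq{\mathbb P}^n_{{\mathbb F}_q}$, which may be singular.  The interesting part of its zeta function is the rational function
\begin{equation}\label{P}
P_\lambda(t)=\bigg(Z(X_\lambda/{\mathbb F}_q,t)\prod_{i=0}^{n-1}(1-q^it)\bigg)^{(-1)^n}.
\end{equation}
Let $\rho(\lambda,t)=\prod(1-\pi t)$, where $\pi$ runs with multiplicity over those reciprocal roots of $P_\lambda(t)$ that are $p$-adic units.

Two $(M\times M)$-matrices enter the formula for $\rho(\lambda,t)$.  The first is a normalized Hasse-Witt matrix $B(\Lambda)$, with entries
\[ B_{ij}(\Lambda)=\Lambda_i^{-p}\Lambda_j\cdot\big(\text{coefficient of $x^{p{\bf b}_i-{\bf b}_j}$ in $f^{p-1}$}\big). \]
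We write $D(\Lambda)$ for its determinant and $\bar D(\Lambda)$ for the reduction of $D(\Lambda)$ modulo~$p$.  To describe the second, put
\[ L_i=\bigg\{l\in{\mathbb Z}^N\ \bigg|\ \sum_{k=1}^N l_k{\bf b}_k={\bf 0}\text{ and $l_k\geq 0$ for $k\neq i$}\bigg\}\qquad(1\leq i\leq M). \]
Every $l\in L_i$ satisfies $\sum_k l_k=0$, so $l_i\leq 0$.  The matrix $F(\Lambda)$ has as its entries the $A$-hypergeometric series
\begin{align*}
F_{ii}(\Lambda)&=\sum_{l\in L_i}\frac{(-1)^{-l_i}(-l_i)!}{\prod_{k\neq i}l_k!}\,\Lambda^l,\\
F_{ij}(\Lambda)&=\sum_{l\in L_i,\ l_j>0}\frac{(-1)^{-l_i-1}(-l_i-1)!}{(l_j-1)!\prod_{k\neq i,j}l_k!}\,\Lambda^l\qquad(j\neq i),
\end{align*}
whose coefficients are, up to sign, multinomial coefficients.

Let $E$ be the set of lattice points in the real cone spanned by $L_1\cup\dots\cup L_M$.  We shall see in Lemma~\ref{cone} that the series over ${\mathbb Z}_p$ with exponents in $E$ form a ring, over which $B(\Lambda)$ and $F(\Lambda)$ are invertible.  Set
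\[ {\mathcal F}(\Lambda)=F(\Lambda^p)^{-1}F(\Lambda) \]
and
\[ {\mathcal D}=\{\lambda\in{\mathbb C}_p^N\mid \text{$\lvert\lambda_k\rvert\leq 1$ for all $k$, and $\lvert\lambda_1\rvert=\dots=\lvert\lambda_M\rvert=\lvert D(\lambda)\rvert=1$}\}. \]
Congruences between series are always meant coefficient by coefficient.

\begin{theorem}[Adolphson-Sperber]\label{main}
{\rm (a)} For every $s\geq 1$, each entry of ${\mathcal F}(\Lambda)$ is congruent modulo $p^s$ to a quotient $h(\Lambda)/D(\Lambda)^c$, where $c\in{\mathbb N}$ and $h$ is a Laurent polynomial over ${\mathbb Z}_p$ with exponents in $E$.  As $s\to\infty$ these quotients converge uniformly on ${\mathcal D}$ to a function that depends only on the entry.

{\rm (b)} Suppose that $\lambda\in({\mathbb F}_q^\times)^M\times{\mathbb F}_q^{N-M}$ satisfies $\bar D(\lambda)\neq 0$, and denote its Teichm\"uller lifting by $\hat\lambda$.  Then all the points $\hat\lambda^{p^i}$ lie in ${\mathcal D}$, no pole of $P_\lambda(t)$ is a $p$-adic unit, and
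\[ \rho(\lambda,t)=\det\big(I-t{\mathcal F}(\hat\lambda^{p^{a-1}}){\mathcal F}(\hat\lambda^{p^{a-2}})\cdots{\mathcal F}(\hat\lambda)\big). \]
\end{theorem}

{\bf Remark 1.}  This is \cite[Theorem 1.10]{AS} in its precise form \cite[Theorem 2.11]{AS}, since part (a) places the entries of ${\mathcal F}(\Lambda)$ in the ring called $R'_E$ there.  Our $B(\Lambda)$ is $(p-1)!$ times the one in \cite{AS}.  This unit factor has no effect on ${\mathcal D}$, on $R'_E$, or on the condition $\bar D(\lambda)\neq 0$.  We have also corrected a misprinted exponent in the second factor of the product (compare \cite[Proposition 9.5]{AS}).

{\bf Remark 2.}  Several ideas below come from earlier work.  The description of $F(\Lambda)$ by constant terms of rational functions, and the behavior of constant terms under Frobenius, are taken from \cite[Sections 2 and 5]{BV2}; the use of expansion coefficients to recover unit roots goes back to Katz \cite{K}.  Rewriting an expression in terms of the polynomials $f(\Lambda^{p^m},x^{p^m})$, with errors divisible by $p$, is the method of Vlasenko's proof of congruences for the coefficients of $f^{p^s-1}$ \cite[Section 2]{V}.  The operator of Section~5 is Harvey's, and Lemma~\ref{count} is a projective variant of his trace formula \cite[Theorem~3.1]{H}.

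{\bf Remark 3.}  The closest earlier argument, and the simplest known to us, is that of Beukers and Vlasenko.  They construct a Cartier operator on a completed module of rational functions of infinite rank, using estimates that require $p>2$.  They then split this module into a unit root part and a module of formal derivatives \cite[Sections 3 and 4]{BV1}, and relate the operator to point counts in an appendix.  The simplification here is that none of this structure is needed.  For part (a) we work only with the module spanned by the constant terms, and we use just the spanning half of their successive approximation, for which the identity \eqref{key} suffices.  For part (b) the same constant terms exhibit the matrix in the theorem as a quotient of Harvey's finite matrix, with nilpotent kernel.

\section{Rings of Laurent series}

In this section we set up the rings in which the series are multiplied and evaluated.  We shall often use the fact that, in any commutative ring,
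\begin{equation}\label{power}
y\equiv z\pmod p\quad\text{and}\quad p^s\mid c\qquad\text{imply}\qquad y^c\equiv z^c\pmod{p^s}.
\end{equation}

Suppose that each of finitely many variables is given an integer weight.  The Laurent series over ${\mathbb Z}_p$ that have only finitely many terms of weight below any given bound form a ring.  If the part of least weight of such a series is a single monomial with coefficient $1$, the geometric series provides an inverse.  Raising every variable to the $p$-th power is an endomorphism of this ring, which we denote by~$\sigma$.

Let $S$ be the ring obtained in this way from $\Lambda_1,\dots,\Lambda_N$, where $\Lambda^l$ has weight $w(l)=\sum_k l_k\lVert{\bf b}_k\rVert^2$ and $\lVert\cdot\rVert$ is the Euclidean norm.  Let $S_E$ be the set of all series over ${\mathbb Z}_p$ with exponents in $E$.  The next lemma is essentially \cite[Propositions 2.9 and 2.11]{AS0}; the weight gives it a quick proof.

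\begin{lemma}\label{cone}
The set $S_E$ is a subring of $S$, and $B$ and $F$ belong to ${\rm GL}_M(S_E)$.
\end{lemma}

\begin{proof}
For $l\in L_i$ the relations $\sum_k l_k{\bf b}_k={\bf 0}$ and $\sum_k l_k=0$ give
\[ w(l)=\sum_k l_k\lVert{\bf b}_k-{\bf b}_i\rVert^2\geq\sum_{k\neq i}l_k=\frac12\sum_k\lvert l_k\rvert. \]
By the triangle inequality, $w(l)\geq\frac12\sum_k\lvert l_k\rvert$ for all $l\in E$.  Hence $S_E$ is a subring of $S$ whose nonconstant monomials have positive weight.  It follows that taking the constant term is a homomorphism $S_E\to{\mathbb Z}_p$, and that a series with constant term $1$ is a unit of $S_E$.

A monomial of $B_{ij}$ has the form $\Lambda_i^{-p}\Lambda_j\Lambda^\nu$ with $\nu\in{\mathbb N}^N$ and $\sum_k\nu_k{\bf b}_k=p{\bf b}_i-{\bf b}_j$, so its exponent lies in $L_i$.  It is constant only when $j=i$ and $\Lambda^\nu=\Lambda_i^{p-1}$, and then its coefficient is $1$.  Thus $B$ has entries in $S_E$ and constant term $I$.  The same holds for $F$ by definition, so both determinants are units.
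\end{proof}

Put $R_0={\mathbb Z}_p[\Lambda_1^{\pm1},\dots,\Lambda_M^{\pm1},\Lambda_{M+1},\dots,\Lambda_N]$, and let $R$ be the $p$-adic closure of $R_0[D^{-1}]$ in $S$.  In other words, $R$ is the ring of those $\xi\in S$ that satisfy, for every $s$, a congruence
\begin{equation}\label{approx}
\xi\equiv h/D^c\pmod{p^s}\qquad(h\in R_0,\ c\in{\mathbb N}).
\end{equation}
Clearly $B\in{\rm GL}_M(R)$.

\begin{lemma}\label{eval}
{\rm (a)} For $\lambda\in{\mathcal D}$, evaluation at $\lambda$ extends from $R_0[D^{-1}]$ to a homomorphism $\xi\mapsto\xi(\lambda)$ on $R$, and $\xi\equiv 0\pmod{p^s}$ implies $\lvert\xi(\lambda)\rvert\leq p^{-s}$.

{\rm (b)} We have $\sigma(R)\subseteq R$.  If $\lambda\in{\mathcal D}$, then $\lambda^p\in{\mathcal D}$ and $(\sigma\xi)(\lambda)=\xi(\lambda^p)$ for $\xi\in R$.

{\rm (c)} If $\xi\in R\cap S_E$, then $h$ in \eqref{approx} can be chosen with exponents in $E$.
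\end{lemma}

\begin{proof}
(a) If $h/D^c\equiv 0\pmod{p^s}$, multiplication by $D^c$ shows that $h\in p^sR_0$, so $\lvert h(\lambda)/D(\lambda)^c\rvert\leq p^{-s}$.  Now extend by continuity.

(b) Since $\sigma(D)\equiv D^p\pmod p$, we have $\lvert D(\lambda^p)\rvert=1$.  In \eqref{approx} we may assume that $p^s\mid c$.  Then $\sigma(D)^c\equiv D^{pc}\pmod{p^s}$ by \eqref{power}, so $\sigma(\xi)\equiv\sigma(h)/D^{pc}\pmod{p^s}$.  Hence $\sigma(\xi)\in R$, and both $(\sigma\xi)(\lambda)$ and $\xi(\lambda^p)$ are congruent to $h(\lambda^p)/D(\lambda^p)^c$ modulo~$p^s$.

(c) We have $h\equiv D^c\xi\pmod{p^s}$ and $D^c\xi\in S_E$.  So the terms of $h$ with exponents outside $E$ are divisible by $p^s$ and may be discarded.
\end{proof}

\section{$A$-hypergeometric series as constant terms}

For $1\leq i\leq M$, let $S_i$ be the ring of series in $\Lambda$ and $x$ obtained as in Section~2 by giving $\Lambda^lx^u$ the weight $w(l)-2{\bf b}_i\cdot u$.  The term $y_k=\Lambda_kx^{{\bf b}_k}$ of $f$ has weight $\lVert{\bf b}_k-{\bf b}_i\rVert^2-\lVert{\bf b}_i\rVert^2$, which is smallest exactly when $k=i$.  Therefore $f$ is a unit of $S_i$, and so is every $\sigma^m(f)$.

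Let $\omega$ be a fraction whose numerator lies in ${\mathbb Z}[\Lambda,x]$ and whose denominator is a product of polynomials $\sigma^m(f)$, $m\geq 0$.  We denote by $\CT(\omega)\in S^M$ the column vector whose $i$-th entry is the coefficient of $x^{\bf 0}$ in the expansion of $\omega$ in $S_i$.  The map $\CT$ is ${\mathbb Z}[\Lambda]$-linear and commutes with $\sigma$.  We say that a polynomial is {\it supported on $U_e$\/} if it is a linear combination of the $x^u$ with $u\in U_e$.

\begin{lemma}\label{ct}
{\rm (a)} The $j$-th column of $F$ is $\CT(\Lambda_jx^{{\bf b}_j}/f)$.

{\rm (b)} If $h=\sum_u h_u(\Lambda)x^u\in{\mathbb Z}[\Lambda,x]$ is supported on $U_{ep^m}$, then
\[ \CT\bigg(\frac{h}{\sigma^m(f)^e}\bigg)=\sum_{v\in U_e}h_{p^mv}\;\sigma^m\bigg(\CT\bigg(\frac{x^v}{f^e}\bigg)\bigg). \]
\end{lemma}

\begin{proof}
(a) In $S_i$ we have
\[ \frac{y_j}{f}=\frac{y_j}{y_i}\sum_{r\geq 0}(-1)^r\bigg(\sum_{k\neq i}\frac{y_k}{y_i}\bigg)^r. \]
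A monomial $y^l$ occurring here is free of $x$ exactly when $l\in L_i$, and it then equals~$\Lambda^l$.  It arises from $r=-l_i$ if $j=i$ and from $r=-l_i-1$ if $j\neq i$, and the multinomial theorem gives the coefficient displayed in $F_{ij}$.

(b) All exponents of $x$ in the expansion of $\sigma^m(f)^{-e}$ are divisible by $p^m$.  So a term $h_ux^u$ contributes only if $u=p^mv$ for an integer vector $v$, which must lie in $U_e$.  For such a term, $x^u/\sigma^m(f)^e=\sigma^m(x^v/f^e)$.
\end{proof}

For $e=1$ the two parts of the lemma combine to give
\begin{equation}\label{simple}
\CT\bigg(\frac{h}{\sigma^m(f)}\bigg)=\sigma^m(F)\cdot\big(\Lambda_i^{-p^m}h_{p^m{\bf b}_i}\big)_{i=1}^M\qquad\text{for $h$ supported on $U_{p^m}$,}
\end{equation}
where the column vector on the right has entries in $R_0$.

\section{Analytic continuation of ${\mathcal F}(\Lambda)$}

Let $\Omega$ be the set of fractions $h/g$ in which $g$ is a nonempty product of polynomials $\sigma^m(f)$ (repetitions allowed), say of degree $ed$ in $x$, and $h\in{\mathbb Z}[\Lambda,x]$ is supported on~$U_e$.  This set is stable under $\sigma$.  Both parts of Theorem~\ref{main} rest on the following proposition.

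\begin{proposition}\label{span}
For all $\omega\in\Omega$ and $m\geq 0$ we have $\sigma^m(F)^{-1}\CT(\omega)\in R^M$.
\end{proposition}

\begin{proof}
Let $W\subseteq S^M$ be the $R$-module generated by $\CT(\Omega)$.  By Lemma~\ref{ct}(a) it contains $W_m=\sigma^m(F)R^M$ for every $m$.

Take $h/g\in\Omega$, with $g$ of degree $ed$ in $x$.  Since $\sigma^m(f)\equiv f^{p^m}\pmod p$ for all $m$, we have $g\equiv f^e\pmod p$.  So whenever $p^m\geq e$ we can write $\sigma^m(f)-gf^{p^m-e}=pg'$, with $g'\in{\mathbb Z}[\Lambda,x]$ homogeneous of degree $p^md$ in $x$.  This gives
\begin{equation}\label{key}
\frac hg=\frac{hf^{p^m-e}}{\sigma^m(f)}+p\,\frac{hg'}{g\,\sigma^m(f)},
\end{equation}
and both fractions on the right lie in $\Omega$.  By \eqref{simple},
\begin{equation}\label{large}
\CT(h/g)\in W_m+pW\qquad\text{for all sufficiently large $m$.}
\end{equation}

Now apply \eqref{key} with $h=\Lambda_jx^{{\bf b}_j}$, $g=f$, and $m=1$.  The column vector in \eqref{simple} is then the $j$-th column of $B$, so the columns of $F-\sigma(F)B$ lie in $p\CT(\Omega)$.  Applying $\sigma^m$, we see that the columns of $\sigma^m(F)-\sigma^{m+1}(F)\sigma^m(B)$ lie in $pW$.  As $\sigma^m(B)\in{\rm GL}_M(R)$, it follows that
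\[ W_m+pW=W_{m+1}+pW\qquad\text{for all $m\geq 0$.} \]

Thus \eqref{large} holds for every $m$, that is, $W=W_m+pW$.  Iteration gives $W=W_m+p^sW$, and hence $\sigma^m(F)^{-1}W\subseteq R^M+p^sS^M$, for every $s$.  The proposition follows because $R$ is closed in $S$.
\end{proof}

\begin{corollary}\label{GL}
The matrix ${\mathcal F}$ lies in ${\rm GL}_M(R)$, and Theorem~{\rm\ref{main}(a)} holds.
\end{corollary}

\begin{proof}
The columns of $F$ and of $\sigma(F)$ lie in $\CT(\Omega)$.  By Proposition~\ref{span} with $m=1$ and $m=0$, both ${\mathcal F}=\sigma(F)^{-1}F$ and its inverse $F^{-1}\sigma(F)$ have entries in~$R$.  The entries of ${\mathcal F}$ also lie in $S_E$, so Lemma~\ref{eval}(c) and (a) give Theorem~\ref{main}(a).
\end{proof}

\section{A trace formula modulo $p^s$}

From now on $\lambda$ is as in Theorem~\ref{main}(b).  Put ${\mathcal O}={\mathbb Z}_p[\zeta_{q-1}]$ and $\hat f(x)=f(\hat\lambda,x)\in{\mathcal O}[x]$.  Since $\hat\lambda^q=\hat\lambda$, we have
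\begin{equation}\label{frob}
\hat f(x^q)\equiv\hat f(x)^q\pmod p.
\end{equation}
Fix $s\geq 1$, and put $e=q^s$ and ${\mathcal O}_s={\mathcal O}/p^s{\mathcal O}$.  Let $V\subseteq{\mathcal O}_s[x]$ be the module of polynomials supported on $U_e$; it is free of finite rank.  Let $\psi$ be the linear map on ${\mathcal O}_s[x]$ that sends $x^u$ to $x^{u/q}$ if $q$ divides $u$, and to $0$ otherwise.  It satisfies $\psi(g(x^q)h)=g\,\psi(h)$.  Define an endomorphism $\alpha$ of $V$ by
\[ \alpha(h)=\psi\big(\hat f^{\,e(q-1)}h\big). \]
By \eqref{frob} and \eqref{power} we have $\hat f(x^q)^e=\hat f^{\,qe}$ in ${\mathcal O}_s[x]$, so induction on $r$ yields
\begin{equation}\label{iterate}
\alpha^r(h)=\psi^r\big(\hat f^{\,e(q^r-1)}h\big).
\end{equation}

\begin{lemma}\label{count}
For $r\geq s$ we have $\Tr\alpha^r=(-1)^{n+1}\big(\#X_\lambda({\mathbb F}_{q^r})-1\big)$ in ${\mathcal O}_s$.
\end{lemma}

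\begin{proof}
Put $Q=q^r$ and $G=\hat f^{\,e(Q-1)}$.  By \eqref{iterate}, $\Tr\alpha^r$ is the sum of the coefficients of $x^{(Q-1)u}$ in $G$ over $u\in U_e$.  These are exactly the monomials of the same degree as $G$ in which every exponent is a positive multiple of $Q-1$.

Let $T\subseteq{\mathbb Z}_p[\zeta_{Q-1}]$ be the set of Teichm\"uller liftings of the elements of ${\mathbb F}_Q$, including~$0$.  The sum $\sum_{z\in T}z^m$ equals $Q-1$ if $m$ is a positive multiple of $Q-1$, equals $Q$ if $m=0$, and vanishes for all other $m\in{\mathbb N}$.  As $p^s\mid Q$, we obtain
\[ \sum_{z\in T^{n+1}}G(z)\equiv(-1)^{n+1}\Tr\alpha^r\pmod{p^s}. \]
On the other hand, $\hat f(z)^{Q-1}$ is congruent modulo $p$ to $0$ or $1$, according as the reduction of $z$ is or is not a zero of $f(\lambda,x)$.  By \eqref{power}, the same is true of $G(z)$ modulo $p^s$.  The sum is therefore congruent to the number of points of ${\mathbb F}_Q^{n+1}$ at which $f(\lambda,x)\neq 0$, namely
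\[ Q^{n+1}-1-(Q-1)\#X_\lambda({\mathbb F}_Q)\equiv\#X_\lambda({\mathbb F}_Q)-1\pmod{p^s}.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{main}(b)}

The hypothesis on $\lambda$ says that $\hat\lambda\in{\mathcal D}$, and then every $\hat\lambda^{p^i}$ lies in ${\mathcal D}$ by Lemma~\ref{eval}(b).  Evaluation at these points maps $R$ into ${\mathcal O}$.  By Corollary~\ref{GL}, the matrix
\[ \Phi={\mathcal F}(\hat\lambda^{p^{a-1}}){\mathcal F}(\hat\lambda^{p^{a-2}})\cdots{\mathcal F}(\hat\lambda) \]
lies in ${\rm GL}_M({\mathcal O})$.  It is the value at $\hat\lambda$ of $\sigma^{a-1}({\mathcal F})\cdots\sigma({\mathcal F}){\mathcal F}=\sigma^a(F)^{-1}F$.  We keep the notation of Section~5 and compute $\Tr\alpha^r$ a second time.

\begin{lemma}\label{compare}
For $r\geq s^2$ we have $\Tr\alpha^r=\Tr\Phi^r$ in ${\mathcal O}_s$.
\end{lemma}

\begin{proof}
For $u\in U_e$, the vector $\xi_u=F^{-1}\CT(x^u/f^e)$ lies in $R^M$ by Proposition~\ref{span}.  Define a linear map $\Pi:V\to{\mathcal O}_s^M$ by $\Pi(x^u)=\xi_u(\hat\lambda)$.

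We first show that $\Phi\Pi=\Pi\alpha$.  By \eqref{power} we have $\sigma^a(f)^e\equiv f^{qe}\pmod{p^s}$, so
\[ \frac{x^u}{f^e}\equiv\frac{x^uf^{e(q-1)}}{\sigma^a(f)^e}\pmod{p^s} \]
in each $S_i$.  Let $A_{vu}(\Lambda)$ be the coefficient of $x^{qv}$ in $x^uf^{e(q-1)}$.  Taking constant terms by Lemma~\ref{ct}(b) and multiplying by $\sigma^a(F)^{-1}$, we get
\[ \sigma^a(F)^{-1}F\,\xi_u\equiv\sum_{v\in U_e}A_{vu}\,\sigma^a(\xi_v)\pmod{p^s}. \]
Evaluate this at $\hat\lambda$, using Lemma~\ref{eval}.  Since $\hat\lambda^q=\hat\lambda$ and $\alpha(x^u)=\sum_vA_{vu}(\hat\lambda)x^v$, the result is $\Phi\Pi(x^u)=\Pi\alpha(x^u)$.

Next, Lemma~\ref{ct}(a) says that $F^{-1}\CT(\Lambda_jx^{{\bf b}_j}f^{e-1}/f^e)$ is the $j$-th standard basis vector.  So $\Pi$ maps the polynomials $\hat\lambda_jx^{{\bf b}_j}\hat f^{\,e-1}$, $1\leq j\leq M$, to the standard basis of ${\mathcal O}_s^M$.  If $V_0$ denotes their span and $K=\ker\Pi$, then $V=V_0\oplus K$.  The module $K$ is free, because ${\mathcal O}_s$ is local.  It is stable under $\alpha$, and $\alpha$ acts on $V/K$ by the matrix~$\Phi$.  It therefore suffices to prove that $\alpha^{s^2}(K)=0$.

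By \eqref{frob} we have $\hat f^{\,e}\equiv\hat f(x^e)\pmod p$.  Hence \eqref{iterate} gives, for $h\in V$,
\[ \alpha^s(h)=\psi^s\big(\hat f^{\,e(e-1)}h\big)\equiv\hat f^{\,e-1}\psi^s(h)\pmod p. \]
The polynomial $\psi^s(h)$ is supported on $U_1$, and $\hat\lambda_1,\dots,\hat\lambda_M$ are units, so the right-hand side lies in $V_0$.  Thus $\alpha^s(K)\subseteq K\cap(V_0+pV)=pK$, and $\alpha^{s^2}(K)\subseteq p^sK=0$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}(b)}]
Since $P_\lambda(t)$ is rational, we can write
\[ \frac{P_\lambda(t)}{\det(I-t\Phi)}=\prod_\beta(1-\beta t)^{m_\beta}, \]
a finite product over distinct $\beta\in{\mathbb C}_p^\times$ with nonzero integers $m_\beta$.  Taking logarithms and using \eqref{P}, we find that for $r\geq 1$
\[ \varepsilon_r:=\sum_\beta m_\beta\beta^r=(-1)^{n+1}\bigg(\#X_\lambda({\mathbb F}_{q^r})-\sum_{i=0}^{n-1}q^{ir}\bigg)-\Tr\Phi^r. \]
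By Lemmas~\ref{count} and~\ref{compare}, $\varepsilon_r\equiv 0\pmod{p^s}$ for $r\geq s^2$.  As $s$ was arbitrary, $\varepsilon_r\to 0$.  The Vandermonde matrix of the $\beta$'s is invertible, so each $m_\beta\beta^r$ is a finite linear combination of $\varepsilon_r,\varepsilon_{r+1},\dots$ with coefficients independent of $r$.  Hence $m_\beta\beta^r\to 0$, which means that $\lvert\beta\rvert<1$ for every $\beta$.

The eigenvalues of $\Phi\in{\rm GL}_M({\mathcal O})$ are units.  It follows that they are exactly the unit reciprocal roots of $P_\lambda(t)$, with multiplicities, and that $P_\lambda(t)$ has no unit poles.  Therefore $\rho(\lambda,t)=\det(I-t\Phi)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AS0} A. Adolphson and S. Sperber.  $A$-hypergeometric series and the Hasse-Witt matrix of a hypersurface.  Finite Fields Appl.\ {\bf 41} (2016), 55--63.  arXiv:1601.05127.

\bibitem{AS} A. Adolphson and S. Sperber.  $A$-hypergeometric series and a $p$-adic refinement of the Hasse-Witt matrix.  arXiv:2001.07280 (2020).

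\bibitem{BV1} F. Beukers and M. Vlasenko.  Dwork crystals I.  Int.\ Math.\ Res.\ Not.\ IMRN (2021).  arXiv:1903.11155.

\bibitem{BV2} F. Beukers and M. Vlasenko.  Dwork crystals II.  Int.\ Math.\ Res.\ Not.\ IMRN (2021).  arXiv:1907.10390.

\bibitem{D1} B. Dwork.  On the rationality of the zeta function of an algebraic variety.  Amer.\ J. Math.\ {\bf 82} (1960), 631--648.

\bibitem{D2} B. Dwork.  $p$-adic cycles.  Inst.\ Hautes \'Etudes Sci.\ Publ.\ Math.\ {\bf 37} (1969), 27--115.

\bibitem{H} D. Harvey.  Computing zeta functions of arithmetic schemes.  Proc.\ Lond.\ Math.\ Soc.\ (3) {\bf 111} (2015), 1379--1401.  arXiv:1402.3439.

\bibitem{K} N. Katz.  Internal reconstruction of unit-root $F$-crystals via expansion-coefficients.  Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) {\bf 18} (1985), 245--285.

\bibitem{V} M. Vlasenko.  Higher Hasse-Witt matrices.  Indag.\ Math.\ {\bf 29} (2018), 1411--1424.  arXiv:1605.06440.

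\end{thebibliography}

\end{document}
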